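\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pcs}{p_c^{\cS}}
\newcommand{\rad}{\operatorname{rad}}

\title{The critical probability for spheres in $\Z^d$ and entanglement percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{percolation, random sphere, entanglement percolation}
\subjclass[2020]{60K35, 82B43}

\begin{document}

\begin{abstract}
For bond percolation on $\Z^d$ with $d\geq4$, we prove that the origin is enclosed by a sphere meeting only closed bonds if and only if its open cluster is finite. The critical point for such spheres is therefore exactly $p_c$, and their radius has an exponential tail in the whole subcritical phase. In dimension $3$, where this equality is known to fail, we raise the lower bound on the $1$-entanglement critical probability from $0.06576$ to $0.185$.
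\end{abstract}

\maketitle

\section{Introduction}

We first describe our results informally. Precise definitions are in the next section.

\smallskip

In $\Z^3$, finite open clusters may be linked with one another, and may in this way form an infinite structure which cannot be pulled apart. This is \emph{entanglement percolation}, studied numerically by Kantor and Hassold \cite{KH} and given a systematic rigorous treatment by Grimmett and Holroyd \cite{GH00}. The obstruction to entanglement is a topological sphere that avoids the open bonds, and this obstruction makes sense in every dimension. Let $\cS$ be the event that the origin of $\Z^d$ is enclosed by a sphere meeting only closed bonds, and let
$$\pcs:=\sup\{p\in[0,1]:\Pp(\cS)=1\}.$$
An infinite open path from the origin crosses every enclosing sphere, so $\pcs$ is at most the critical probability $p_c$ of bond percolation. Our first result is that this bound is attained above dimension three.

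\begin{thm}\label{thHigh}
For every $d\geq4$,
$$\pcs=p_c.$$
\end{thm}

Theorem \ref{thFull} below also determines the radius of the smallest sphere. The earlier lower bounds were $\pcs\geq\mu_d^{-2}$, where $\mu_d$ is the connective constant, due to Grimmett and Holroyd \cite{GH10}, and $\pcs\geq 1/(8(d-1))$, due to Couronn\'e \cite{Cou}. The latter confines $d\pcs$ asymptotically to the interval $[1/8,1/2]$. Theorem \ref{thHigh} and the expansion of $p_c$ by Hara and Slade \cite{HS} give
$$\pcs=\frac1{2d}+\frac1{(2d)^2}+\frac{7}{2(2d)^3}+O(d^{-4}).$$

\smallskip

In dimension $3$, the number $\pcs$ is the $1$-entanglement critical probability $p_e^1$, which is strictly smaller than $p_c$ \cite{AG,Hol02}. The restriction $d\geq4$ in Theorem \ref{thHigh} is therefore necessary. Most of this paper is devoted to the remaining dimension.

\begin{thm}\label{thThree}
In dimension $3$,
$$p_e^1=\pcs\geq0.185.$$
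\end{thm}

The successive lower bounds on $p_e^1$ have been $1/15616$ (Holroyd \cite{Hol00}), $1/597$ (Atapour and Madras \cite{AM}), $0.04453$ (Grimmett and Holroyd \cite{GH10}) and $0.06576$ (Couronn\'e \cite{Cou}). Theorem \ref{thThree} is not expected to be optimal, since simulations suggest $p_e^1\approx0.2488$ \cite{KH,LZ}. It does come close to $1/5$, the bound that counting non-backtracking paths gives for $p_c$ itself.

\section{Clusters, Spheres, Radius}

A \emph{bond} is a closed unit segment of $\R^d$ joining two neighbours of $\Z^d$. Under $\Pp$ the bonds are independently open with probability $p$, and closed otherwise; see \cite{Gri}. We identify a subgraph of $\Z^d$ with the union of its vertices and bonds. A \emph{cluster} is a connected component of the open subgraph, possibly a single vertex, and $C_0$ is the cluster of the origin.

As in \cite{GH10,Cou}, a \emph{sphere} is a simplicial complex in $\R^d$ homeomorphic to $S^{d-1}$. Its \emph{inside} is the bounded component of its complement. We call a sphere \emph{blocking} if it meets no vertex and no open bond, and has the origin in its inside. Thus $\cS$ is the event that a blocking sphere exists.\footnote{In \cite{Cou} the definition of $\pcs$ is printed with the condition $\Pp(\cS)=0$. Since $\Pp(\cS)\geq(1-p)^{2d}$, we use the threshold for almost sure existence, which is the quantity estimated there.} For $A\subset\R^d$ put $\rad[A]=\sup_{x\in A}\|x\|_1$, and let
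$$R:=\inf\{\rad[S]: S\text{ is a blocking sphere}\},$$
so that $\cS=\{R<\infty\}$. The event $\{R<r\}$ is decreasing and depends on finitely many bonds.

For $d=3$, a set of bonds is \emph{$1$-entangled} if no sphere disjoint from it has a part of it on each side. The number $p_e^1$ is the threshold for the origin to belong to an infinite $1$-entangled set of open bonds. A $1$-entangled open set containing the origin lies inside every blocking sphere, so $p^1_e\geq\pcs$. The reverse inequality, which is not needed for our lower bounds, follows from \cite[Proposition 2.4]{GH00}.

The following statement contains Theorems \ref{thHigh} and \ref{thThree}.

\begin{thm}\label{thFull}
\begin{enumerate}
\item Let $d\geq4$. In every configuration,
$$R=\rad[C_0].$$
Consequently $\Pp(\cS)=\Pp(C_0\text{ is finite})$ for all $p$, and for every $p<p_c$ there are $M<\infty$ and $\alpha<1$ such that
\begin{equation}\label{eqTail}
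\Pp(R\geq r)\leq M\alpha^r\qquad\text{for all }r>0.
\end{equation}
\item Let $d=3$. There are $M<\infty$ and $\alpha<1$ such that \eqref{eqTail} holds for all $p\leq0.185$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Cou}, the bound \eqref{eqTail} is obtained for $p<1/(8(d-1))$ and $\alpha>\sqrt{8p(d-1)}$. For $d\geq4$, the optimal rate is that of the cluster radius. In particular one may take $\alpha=(2d-1)p$ when $p<1/(2d-1)$.

The paper \cite{Cou} ends with the conjectured lower bound $\pcs\geq e^{2\sigma_d}/(2d-1)^2$, where $\sigma_d$ is the minimum of an explicit entropy. Evaluating this entropy at $a=x=1/4$, $b=c=0$, in the notation used there, gives
$$\sigma_d\leq\log\frac{2d-1}2-\frac14\log\big((2d-3)(2d-2)\big).$$
The conjectured bound is thus at most $1/(4(2d-3))$. Since $p_c\geq1/(2d-1)$, it follows from Theorem \ref{thFull} for all $d\geq3$.
\end{rem}

\begin{rem}
By part (2), the entangled component of the origin has finite mean size for $p\leq0.185$. Hence the perimeter law of Duncan, Schweinhart and Sivakoff \cite{DSS} for contractible loops holds at all plaquette densities above $0.815$. We do not prove that \eqref{eqTail} holds up to $p_e^1$ in dimension $3$.
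\end{rem}

Here is an outline of the proof. The spheres of \cite{GH10,Cou} surround the set of vertices reached by paths which use open bonds and may also take certain steps towards the origin for free. This idea is related to Lipschitz percolation \cite{DDGHS}. In \cite{Cou} only one free direction is available at each vertex. One may think of each open bond that is reached as casting a shadow, and everything in the shadow has to be enclosed too.

Our shadows follow generic lines rather than lattice lines. For $d\geq4$ the shadow of a bond then misses all the bonds disjoint from it. This is the classical general position argument by which curves do not link in $\R^4$ (see \cite{RS}), though its consequence for $\pcs$ does not seem to have been noticed. In Section \ref{secCone} we combine it with a radial projection, as in \cite{GH10}, and prove part (1).

For $d=3$ the shadows do hit other bonds, but most of these hits are harmless. In Section \ref{secCore} we show that trees and short cycles can be discarded, so that only a \emph{core} of each cluster matters. In Section \ref{secChain} we show that, if the clusters are small and there is no small blocking sphere, then there is a long chain of cores, each passing over the next. Each shadow in the chain is paid for by an open cycle of length at least $8$. The chains are counted in Section \ref{secCount}. The only computer-generated input is the published enumeration of lattice polygons of length at most $32$ \cite{CLS}.

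\section{Generic cones and Spheres}\label{secCone}

Proposition 6 of \cite{Cou} surrounds a so-called descending set of vertices by a sphere. For $d\geq4$, no hypothesis on the finite set is needed.

\begin{prop}\label{propCone}
Let $d\geq4$, let $K\subset\Z^d$ be finite and nonempty, and let $P$ be a convex polytope containing $K$ in its interior. There is a sphere $S\subset P$, disjoint from $\Z^d$, such that the vertices inside $S$ are exactly those of $K$, and the bonds meeting $S$ are exactly those joining $K$ to $\Z^d\setminus K$.
\end{prop}

\begin{proof}
Let $X$ be the subgraph induced by $K$, and let $Y$ be the intersection of $P$ with the subgraph induced by $\Z^d\setminus K$. These are disjoint compact sets, and $X$ lies in the interior of $P$. If $Y$ is empty, take $S=\partial P$. Assume now that it is not.

Finitely many bonds meet $P$, and the affine hull of any two of them has dimension at most $3<d$. Choose a point $v$ in the interior of $P$ and outside all these affine hulls. Then $v\notin X\cup Y$, and no line through $v$ meets both $X$ and $Y$. Let $\psi:P\setminus\{v\}\to\partial P$ be the radial projection from $v$. The compact sets $\psi(X)$ and $\psi(Y)$ are disjoint. We can therefore triangulate $\partial P$ so finely that no simplex meeting $\psi(X)$ shares a vertex with a simplex meeting $\psi(Y)$.

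Choose $\eta\in(0,1)$ such that $P':=v+\eta(P-v)$ misses $Y$. For each vertex $w$ of the triangulation, put $w'=v+\eta(w-v)$ if $w$ belongs to a simplex meeting $\psi(Y)$, and $w'=w$ otherwise. For a simplex $\sigma$ with vertices $w_0,\dots,w_k$, let $\sigma'$ be the convex hull of $w_0',\dots,w_k'$. The vectors $w_i-v$ are linearly independent, and the $w_i'-v$ are positive multiples of them. Hence $\sigma'$ is a simplex, and $\psi$ maps it bijectively onto $\sigma$, face by face. The simplices $\sigma'$ thus form a simplicial complex $S\subset P$, and $\psi:S\to\partial P$ is a homeomorphism. So $S$ is a sphere, and its inside is the union of the segments $[v,s)$, $s\in S$.

If $x\in X$ and $\psi(x)\in\sigma$, then $\sigma'=\sigma$, so $x$ is inside $S$. If $y\in Y$ and $\psi(y)\in\sigma$, then $\sigma'\subset P'$, so $y$ is outside $S$. The points of $\R^d\setminus P$ are outside $S$ as well. Finally, a bond joining $K$ to $\Z^d\setminus K$ has one end on each side, and so meets $S$.
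\end{proof}

\begin{proof}[Proof of Theorem \ref{thFull}(1)]
The connected set $C_0$ lies inside every blocking sphere, so $R\geq\rad[C_0]$. Suppose that $C_0$ is finite and let $r>\rad[C_0]$. Apply Proposition \ref{propCone} to the vertex set of $C_0$ and $P=\{\|x\|_1\leq r\}$. The bonds with exactly one end in $C_0$ are closed, so the sphere is blocking and $R\leq r$. This proves $R=\rad[C_0]$. The bound \eqref{eqTail} is now the exponential decay of the cluster radius for $p<p_c$ \cite{AB,Men}.
\end{proof}

\section{Cores and Spheres}\label{secCore}

From now on $d=3$. We write PL for piecewise linear. A \emph{ball} is the image of a closed cube under a PL homeomorphism of $\R^3$. The boundary of a ball is a sphere, whose inside is the interior of the ball. Cycles are self-avoiding and unoriented. They have even length, and we call a cycle \emph{long} if its length is at least $8$.

\begin{defi}\label{defCore}
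Starting from a finite cluster $C$, perform the following operations for as long as possible:
\begin{itemize}
\item delete a vertex of degree one, together with its bond;
\item if a shortest cycle has length $4$ or $6$, delete one of its bonds, keeping the endpoints.
\end{itemize}
The choices are made by any fixed rule. The resulting graph is the \emph{core} of $C$.
\end{defi}

Both operations preserve connectedness. A core is therefore either a single vertex, or a connected graph with all degrees at least $2$ and all cycles long. It is enough to find a sphere that avoids the cores:

\begin{lem}\label{lemCore}
Let $\cC$ be a finite family of finite clusters with $C_0\in\cC$. Let $B$ be a ball containing the core of $C_0$ in its interior. Suppose that $\partial B$ meets no cluster outside $\cC$, and no core of a cluster in $\cC$. Then every open axis-parallel box $U$ containing $B$ and the clusters of $\cC$ contains a blocking sphere.
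\end{lem}

We use three standard facts about compact polyhedra $Y\subset X$ in an open set $N\subset\R^3$; see \cite[Chapter 3]{RS}. First, $Y$ has arbitrarily small regular neighbourhoods. Second, if $X$ collapses to $Y$, then a regular neighbourhood of $X$ in $N$ is also one of $Y$. Third, any regular neighbourhood of $Y$ in $N$ is carried onto any other by a PL homeomorphism which fixes $Y$ pointwise and has compact support in $N$.

\begin{proof}
Consider one operation of Definition \ref{defCore}, leading from a graph $G\subset C\in\cC$ to a graph $G'$. We claim that there is a compact polyhedron $X$, with $G\subset X\subset U$, which collapses to $G'$ and meets no cluster other than $C$. For the first operation take $X=G$. For the second, the cycle $\gamma$ in question bounds a PL disc $D$, chosen as follows.
\begin{itemize}
\item If $\gamma$ has length $4$, then $D$ is the unit square that it bounds.
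\item If $\gamma$ has length $6$ and uses only two coordinate directions, then it bounds a $1\times2$ rectangle $D$. The middle bond of $D$ is not in $G$, because $\gamma$ is a shortest cycle.
\item If $\gamma$ has length $6$ and uses all three directions, then it uses each of them twice, and so lies on the boundary of a unit cube. Let $D$ be the cone over $\gamma$ from the centre of this cube.
\end{itemize}
In each case $D\subset U$, $D\cap G=\gamma$, and $D$ meets no other cluster. Since $D\cap G'$ is an arc of $\partial D$, the polyhedron $X=G\cup D=G'\cup D$ collapses to $G'$. This proves the claim.

We now undo the operations one at a time, for all the clusters of $\cC$. Let $Z$ be the union of the partly restored clusters of $\cC$ and of all the other clusters. We maintain the following properties: $B\subset U$, $\partial B\cap Z=\emptyset$, and the core of $C_0$ is in the interior of $B$.

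To pass from $G'$ back to $G$, let $N$ be the open set obtained from $U$ by removing all the clusters other than $C$. In $N$, take a regular neighbourhood $N_1$ of $G'$ which misses $\partial B$, and a regular neighbourhood $N_2$ of $X$. There is a PL homeomorphism $\phi$ of $\R^3$, equal to the identity on $G'$ and outside $N$, with $\phi(N_1)=N_2$. It fixes $Z$ pointwise and preserves $U$, and $\phi(\partial B)$ misses $N_2\supset G$. Replacing $B$ by $\phi(B)$ therefore maintains the three properties.

At the end $\partial B$ meets no cluster. As $C_0$ is connected and contains its core, the origin is inside $\partial B$.
\end{proof}

The next lemma pushes a ball away from obstacles which are not in the shadow of the set to be enclosed. Write $h(x)=x_3$ for the \emph{height} of $x$, and let $u$ be a vector with $h(u)=1$. We say that a set $X$ \emph{overhangs} a set $Y$ if $x=y+tu$ for some $x\in X$, $y\in Y$ and $t>0$.

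\begin{lem}\label{lemPush}
Let $X$ and $Y$ be disjoint compact sets such that $Y\subset\{h>0\}$ and $X$ does not overhang $Y$. For every ball $B$ there is a PL homeomorphism $\phi$ of $\R^3$ which fixes $X$ pointwise and satisfies $\phi(B)\cap Y=\emptyset$. Moreover $\phi(x)=x-s(x)u$, with $0\leq s(x)\leq\max(h(x),0)$.
\end{lem}

\begin{proof}
We may assume that $Y\neq\emptyset$. Write $(z,t)$ for the point $z+tu$, where $z$ is in the plane $\{h=0\}$. For $k\geq1$ let
$$g_k(z)=\max\Big(0,\ \sup_{(z',t')\in X}\big(t'-k|z-z'|\big)\Big).$$
This function is Lipschitz, and $t\leq g_k(z)$ on $X$. For some $k$ we have $t>g_k(z)$ on $Y$. Indeed, otherwise there are points $(z_k,t_k)\in Y$ and $(z'_k,t'_k)\in X$ with $t_k'-t_k\geq k|z_k-z_k'|$. A subsequence then converges to points $(z,t)\in Y$ and $(z,t')\in X$ with $t'\geq t$, contrary to the hypotheses.

Approximating this $g_k$ uniformly from above, we obtain a PL function $g\geq0$ and $\delta>0$ such that $t\leq g(z)$ on $X$ and $t\geq g(z)+\delta$ on $Y$. Choose $\eta\in(0,1)$ with $\eta\max_Bh<\delta$. The map
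$$\phi(z,t)=\begin{cases}(z,t)&\text{if }t\leq g(z),\\ \big(z,\,g(z)+\eta(t-g(z))\big)&\text{if }t\geq g(z)\end{cases}$$
has the required properties.
\end{proof}

\section{Chains}\label{secChain}

We take $u=(\varepsilon,\varepsilon,1)$ with $\varepsilon>0$ small. Let $\mathbf i,\mathbf j,\mathbf k$ be the standard basis of $\R^3$. A bond $f$ parallel to $\mathbf i$ or $\mathbf j$ is \emph{horizontal}, and has a well defined height $h(f)$. For an integer $t\geq1$ and $z\in\Z^3$, put
$$T_t[z,z+\mathbf i]=[z-\mathbf j,z]-t\mathbf k,\qquad T_t[z,z+\mathbf j]=[z-\mathbf i,z]-t\mathbf k.$$
Thus $T_tf$ is a horizontal bond at height $h(f)-t$.

\begin{lem}\label{lemCross}
Suppose that $x$ and $y$ lie on bonds and $x=y+tu$ with $0<t<1/\varepsilon$. Then $t$ is an integer, $x$ is an interior point of a horizontal bond $f$, and $y$ is an interior point of $T_tf$.
\end{lem}

\begin{proof}
Each of $x$ and $y$ has at most one non-integer coordinate, and $x_1-y_1=x_2-y_2=\varepsilon t\in(0,1)$. So the non-integer coordinates are either $x_1$ and $y_2$, or $x_2$ and $y_1$. In particular $t=x_3-y_3$ is an integer. In the first case $y_1=\lfloor x_1\rfloor$ and $y_2\in(x_2-1,x_2)$, as claimed. The second case is symmetric.
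\end{proof}

\begin{defi}
Let $e$ and $f$ be horizontal bonds, possibly equal. A \emph{frame} for $(e,f)$ is a subgraph of $\Z^3$ of one of the following two kinds:
\begin{itemize}
\item a long cycle containing $e$ and $f$;
\item a bond-disjoint union $\gamma_1\cup\pi\cup\gamma_2$, where $\gamma_1,\gamma_2$ are long cycles and $\pi$ is a self-avoiding path, possibly of length zero, from a vertex $v_1\in\gamma_1$ to a vertex $v_2\in\gamma_2$. We require that $e$ belongs to $\gamma_1\cup\pi$, that $f$ belongs to $\pi\cup\gamma_2$, and that $f$ does not come before $e$ if both belong to $\pi$.
\end{itemize}
\end{defi}

\begin{lem}\label{lemFrame}
A core containing the horizontal bonds $e$ and $f$ contains a frame for $(e,f)$.
\end{lem}

\begin{proof}
The core is connected, so it contains a self-avoiding path through $e$ and $f$. Extend this path to a maximal one $x_0,\dots,x_m$, oriented so that $f$ does not come before $e$. Since all degrees are at least $2$, the vertex $x_0$ is adjacent in the core to some $x_i$ with $i\geq2$, and $x_m$ is adjacent to some $x_j$ with $j\leq m-2$. Recall that all cycles of the core are long.

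Suppose that $i\leq j$. Take $\gamma_1=x_0\dots x_ix_0$, $\pi=x_i\dots x_j$ and $\gamma_2=x_j\dots x_mx_j$. Either one of these two cycles contains both $e$ and $f$, or we have a frame of the second kind.

Suppose that $i>j$. If $i=m$ or $j=0$, the whole path lies on a cycle. Otherwise the path and the two additional bonds form three internally disjoint paths from $x_j$ to $x_i$. Any two of these form a cycle, so some cycle contains both $e$ and $f$.
\end{proof}

\begin{defi}
A \emph{chain} starting at $f_0$ consists of horizontal bonds
$$f_0,\ e_1,f_1,\ \dots,\ e_{k-1},f_{k-1},\ e_k\qquad(k\geq1)$$
with $e_j=T_{t_j}f_{j-1}$ for some integers $t_j\geq1$, together with pairwise bond-disjoint frames $\Gamma_j$ for $(e_j,f_j)$, $1\leq j<k$. The chain is \emph{open} if all the bonds of its frames are open. Its \emph{gain} is $h(e_k)-h(f_0)$.
\end{defi}

Let $h_1,\dots,h_6$ be the six functions $\pm x_1,\pm x_2,\pm x_3$. For each $i$, fix a linear symmetry of $\Z^3$ which turns $h$ into $h_i$. It transports the vector $u$ and the notions of overhang, chain and gain to \emph{direction} $i$. Let $\Lambda_n=[-n,n]^3$. The following proposition is deterministic.

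\begin{prop}\label{propDet}
Let $n\geq6$ be an integer. Suppose that
\begin{itemize}
\item[(a)] every cluster meeting $\Lambda_{5n}$ has $\ell^\infty$-diameter less than $n$;
\item[(b)] in each of the six directions, every open chain starting at a bond of $\Lambda_{6n}$ has gain less than $n$.
\end{itemize}
Then $\Lambda_{6n}$ contains a blocking sphere.
\end{prop}

\begin{proof}
Take $\varepsilon=1/(13n)$. Let $\cC$ be the family of clusters meeting $\Lambda_{5n}$, and $\cF_0$ the family of their cores. By (a), these clusters lie in the interior of $\Lambda_{6n}$.

We define families $\cF_0\supset\cF_1\supset\dots\supset\cF_6$ inductively. A core $K$ belongs to $\cF_i$ if there are $K_0,\dots,K_k=K$ in $\cF_{i-1}$, with $k\geq0$, such that $K_0$ meets $\{h_i\leq n\}$ and each $K_{j-1}$ overhangs $K_j$ in direction $i$. The core of $C_0$ belongs to every $\cF_i$. By construction, the members of $\cF_{i-1}\setminus\cF_i$ lie in $\{h_i>n\}$, and no member of $\cF_i$ overhangs one of them in direction $i$.

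We claim that every $K\in\cF_i$ lies in $\{h_i<4n\}$. Take a shortest sequence $K_0,\dots,K_k$ as above, so that its members are distinct, hence disjoint. By (a), $K_0\subset\{h_i<2n\}$, which settles the case $k=0$. Let $k\geq1$. Heights in $\Lambda_{6n}$ differ by at most $12n<1/\varepsilon$. So Lemma \ref{lemCross}, in direction $i$, gives bonds $f_{j-1}$ of $K_{j-1}$ and $e_j=T_{t_j}f_{j-1}$ of $K_j$, for $1\leq j\leq k$. For $1\leq j<k$, Lemma \ref{lemFrame} gives a frame for $(e_j,f_j)$ inside $K_j$. We have found an open chain. By (b), $h_i(e_k)<3n$, and (a) proves the claim.

The ball $B_6=\Lambda_{4n}$ therefore contains all the members of $\cF_6$ in its interior. We construct balls $B_5,\dots,B_0$ such that
\begin{itemize}
\item the members of $\cF_6$ lie in the interior of $B_i$;
\item the members of $\cF_i\setminus\cF_6$ are disjoint from $B_i$;
\item $B_i\subset\Lambda_{4n+6-i}$.
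\end{itemize}
Given $B_i$, apply Lemma \ref{lemPush} in direction $i$, where $X$ is the union of the members of $\cF_i$ and $Y$ is the union of the members of $\cF_{i-1}\setminus\cF_i$. Put $B_{i-1}=\phi(B_i)$. The first two properties hold because $\phi$ fixes $X$ pointwise and $\phi(B_i)$ misses $Y$. For the third, on $B_i$ the map $\phi$ does not increase $|h_i|$, and it changes the other two coordinates by at most $5n\varepsilon<1$.

Now $\partial B_0$ meets no member of $\cF_0$. Since $B_0\subset\Lambda_{5n}$, it meets no cluster outside $\cC$. We conclude by Lemma \ref{lemCore}, taking for $U$ the interior of $\Lambda_{6n}$.
\end{proof}

Fix a horizontal bond $e$. For $\lambda>1$ define
$$W=W(p,\lambda)=\sum_{f\text{ horizontal}}\ \sum_{\Gamma\text{ frame for }(e,f)}p^{|\Gamma|}\lambda^{h(f)-h(e)},$$
where $|\Gamma|$ is the number of bonds of $\Gamma$. By symmetry, $W$ does not depend on $e$.

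\begin{prop}\label{propCrit}
If $p<1/5$ and $W(p,\lambda)<\lambda-1$ for some $\lambda>1$, then \eqref{eqTail} holds for some $M<\infty$ and $\alpha<1$.
\end{prop}

\begin{proof}
A chain is open with probability $\prod_jp^{|\Gamma_j|}$, and its gain is
$$\sum_{j=1}^{k-1}\big(h(f_j)-h(e_j)\big)-\sum_{j=1}^kt_j.$$
Since $\sum_{t\geq1}\lambda^{-t}=1/(\lambda-1)$, the expected sum of $\lambda^{\text{gain}}$ over the open chains starting at a given bond is at most
$$\sum_{k\geq1}\frac{W^{k-1}}{(\lambda-1)^k}=\frac1{\lambda-1-W}.$$
By Markov's inequality, condition (b) of Proposition \ref{propDet} fails with probability $O(n^3\lambda^{-n})$. If condition (a) fails, then an open self-avoiding path of length at least $n/2$ starts in $\Lambda_{5n}$. This has probability $O(n^3(5p)^{n/2})$. Hence $\Pp(R>18n)$ decays exponentially in $n$.
\end{proof}

\section{Counting frames via non-backtracking walks}\label{secCount}

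Throughout this section
$$p=0.185,\qquad\lambda=\frac98.$$
Let $\kappa_n$ be the number of cycles of length $n$ in $\Z^3$, up to translation. There are $n\kappa_n$ such cycles through a given vertex, and $n\kappa_n/3$ through a given bond. For even $n$ put
$$w_n=n\kappa_np^n,\qquad s_n=\sum_{j=0}^{n/2-1}(\lambda^j+\lambda^{-j})=1+8\big(\lambda^{n/2}-\lambda^{1-n/2}\big).$$
With sums running over even $n$, define
$$b=\frac23\sum_{n\geq8}w_ns_n,\qquad L=\frac{2}{3(1-5p)}\sum_{n\geq8}w_n,$$
$$a=\frac{4p}{1+p},\qquad\chi=\frac{1-p^2}{1+5p^2-p(4+\lambda+\lambda^{-1})}.$$
The last denominator equals $0.05855\ldots$, and one has
\begin{equation}\label{eqAChi}
a\leq0.625,\qquad\chi\leq16.5.
\end{equation}

\begin{lem}\label{lemW}
We have $2W\leq b+aL^2+\chi(aL+b)^2$.
\end{lem}

\begin{proof}
There are two translation classes of horizontal bonds. So $2W$ is the sum of $p^{|\Gamma|}\lambda^{h(f)-h(e)}$ over the translation classes of triples $(\Gamma,e,f)$, where $\Gamma$ is a frame for $(e,f)$.

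\emph{Marked cycles.} Consider triples $(\gamma,e,v)$ formed by a long cycle, one of its horizontal bonds and one of its vertices. Summing over translation classes, we claim that
\begin{equation}\label{eqMarked}
\sum_{(\gamma,e,v)}p^{|\gamma|}\lambda^{h(v)-h(e)}=\sum_{(\gamma,e,v)}p^{|\gamma|}\lambda^{h(e)-h(v)}\leq b.
\end{equation}
The two sums are equal by reflection in a horizontal plane, so it suffices to bound their average. If $|\gamma|=n$, then for each $0\leq j<n/2$ two vertices of $\gamma$ are at distance $j$ from $e$ along $\gamma$, and they satisfy $|h(v)-h(e)|\leq j$. The contribution of $(\gamma,e)$ to the average is thus at most $p^ns_n$. There are $2n\kappa_n/3$ classes of pairs $(\gamma,e)$, which proves \eqref{eqMarked}.

For a frame of the first kind, orient the cycle and replace $f$ by its initial vertex. By \eqref{eqMarked}, these frames contribute at most $b$ to $2W$.

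\emph{Walks.} Give a step $y\in\{\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ the weight $x_y=p\lambda^{h(y)}$, and give a walk the product of the weights of its steps. A walk is \emph{non-backtracking} if no step is followed by its opposite. Let $F_y$ be the total weight of the non-backtracking walks from the origin with first step $y$. Then
$$F_y=x_y\Big(1+\sum_{y'\neq-y}F_{y'}\Big).$$
Since $x_yx_{-y}=p^2$, this linear system has the unique solution
$$F_y=\chi\,\frac{x_y-p^2}{1-p^2},\qquad\text{for which}\quad1+\sum_yF_y=\chi.$$
This solution is positive, so by induction it bounds the sums over walks of bounded length. The sums $F_y$ are therefore finite, and they are given by the formula.

It follows that all non-backtracking walks from the origin, including the empty one, have total weight $\chi$. Those whose first step is horizontal have weight $a\chi$. By reversing the order of the steps, so do those whose last step is horizontal. Let $F$ be the weight of those whose first and last steps are both horizontal. Removing the first step gives $F=4p(1+a\chi)-pF$, that is, $F=a+a^2\chi$.

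\emph{Frames of the second kind.} Let $\omega$ be the part of $\pi$ defined as follows. It starts at $v_1$ if $e$ is on $\gamma_1$, and with the bond $e$ otherwise. It ends at $v_2$ if $f$ is on $\gamma_2$, and with the bond $f$ otherwise. Translate so that $\omega$ starts at the origin, and fix $\omega$. We sum over the part of the frame that precedes $\omega$.

If $e$ is on $\gamma_1$, this part carries the factor $p^{|\gamma_1|}\lambda^{h(v_1)-h(e)}$. Its total weight is at most $b$, by \eqref{eqMarked}.

If $e$ is on $\pi$, this part consists of $j\geq0$ bonds of $\pi$ and of $\gamma_1$, and it carries no power of $\lambda$. There are at most $5^j$ choices for the $j$ bonds. The cycle $\gamma_1$ passes through $v_1$ and avoids the first bond of $\pi$, which leaves $2n\kappa_n/3$ choices of length $n$. The total weight is at most $\sum_{j\geq0}(5p)^j\cdot\frac23\sum_{n\geq8}w_n=L$.

The same bounds apply to the part that follows $\omega$. Summing over $\omega$ in the four cases, the frames of the second kind contribute at most
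$$b^2\chi+2bL\,a\chi+L^2(a+a^2\chi)=aL^2+\chi(aL+b)^2.\qedhere$$
\end{proof}

It remains to estimate $b$ and $L$. The numbers $\kappa_n$ are known for $n\leq32$ \cite{CLS}, and the next lemma handles the others.

\begin{lem}\label{lemTail}
For even $n\geq34$, we have $n\kappa_n\leq0.188\cdot5^nn^{-3/2}$.
\end{lem}

\begin{proof}
Let $N_n$ be the number of closed non-backtracking walks of length $n$ from the origin whose last step is not the opposite of the first. Then $2n\kappa_n\leq N_n$.

We use the Ihara--Bass formula \cite{Bass}. For a $6$-regular graph with $V$ vertices, it states that the eigenvalues of the non-backtracking matrix on oriented edges are the two roots $\xi_\pm(\tau)$ of $\xi^2-\tau\xi+5$ for each adjacency eigenvalue $\tau$, together with $2V$ copies of each of $1$ and $-1$. On a cubic torus of side larger than $n$, the trace of the $n$th power of this matrix is $VN_n$. Letting the side tend to infinity, we get for even $n$
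$$N_n=4+\E\big[\xi_+(\tau)^n+\xi_-(\tau)^n\big],\qquad\tau=2(\cos\theta_1+\cos\theta_2+\cos\theta_3),$$
where the $\theta_i$ are independent and uniform on $[0,\pi]$.

If $|\tau|\leq2\sqrt5$, both roots have modulus $\sqrt5$. If $2\sqrt5<\tau\leq6$, the smaller root lies in $(0,\sqrt5)$. The larger one satisfies $\xi_+(6)=5$ and $(\log\xi_+)'=(\tau^2-20)^{-1/2}\geq1/4$, so that $\xi_+(\tau)\leq5e^{-(6-\tau)/4}$. As $\tau$ is symmetrically distributed,
$$N_n\leq4+2\cdot5^{n/2}+2\cdot5^nI(n/2)^3,\qquad I(m):=\frac1\pi\int_0^\pi e^{-m(1-\cos\theta)}\,d\theta.$$
On $[0,\pi/2]$, substitute $t=1-\cos\theta$ and use $(1-t/2)^{-1/2}\leq1+t/2$ for $0\leq t\leq1$. This gives
$$I(m)\leq\frac1\pi\int_0^\infty\frac{e^{-mt}(1+t/2)}{\sqrt{2t}}\,dt+\frac{e^{-m}}2=\frac{1+1/(4m)}{\sqrt{2\pi m}}+\frac{e^{-m}}2,$$
which is at most $1.015/\sqrt{2\pi m}$ for $m\geq17$. Now $2\cdot1.015^3\,\pi^{-3/2}<0.3757$, and $4+2\cdot5^{n/2}<10^{-4}\cdot5^nn^{-3/2}$ for $n\geq34$. Hence $N_n\leq0.376\cdot5^nn^{-3/2}$.
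\end{proof}

\begin{proof}[Proof of Theorem \ref{thFull}(2)]
The table lists the values of $\kappa_n$ from \cite{CLS} (also sequence A001409 of the OEIS), followed by $10^6w_n$ and $s_n$, both rounded upwards.
$$
\begin{array}{r|r|r|r}
n&\kappa_n&10^6w_n&s_n\\\hline
8&207&2273&8.2\\
10&2\,412&1133&10.5\\
12&31\,754&613&12.8\\
14&452\,640&349&15.3\\
16&6\,840\,774&207&18.1\\
18&108\,088\,232&126&21.0\\
20&1\,768\,560\,270&78&24.3\\
22&29\,764\,630\,632&50&27.8\\
24&512\,705\,615\,350&32&31.7\\
26&9\,005\,206\,632\,672&21&36.1\\
28&160\,810\,554\,015\,408&14&40.9\\
30&2\,912\,940\,755\,956\,084&10&46.3\\
32&53\,424\,552\,150\,523\,386&7&52.3
\end{array}
$$
It gives
$$\sum_{8\leq n\leq32}w_n\leq0.005,\qquad\sum_{8\leq n\leq32}w_ns_n\leq0.0566.$$
For the remaining terms, convexity gives $\sum_{m\geq17}(2m)^{-3}\leq\int_{33/2}^\infty(2t)^{-3}dt=66^{-2}$. By the Cauchy--Schwarz inequality, for $0<x<1$,
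$$Q(x):=0.188\sum_{m\geq17}(2m)^{-3/2}x^m\leq\frac{0.188}{66}\cdot\frac{x^{17}}{\sqrt{1-x^2}}.$$
Here $25p^2=0.855625$ and $25p^2\lambda=0.962578125$, so that
$$Q(25p^2)\leq0.0004,\qquad Q(25p^2\lambda)\leq0.0055.$$
Using Lemma \ref{lemTail} and $s_n\leq1+8\lambda^{n/2}$, we obtain
$$\sum_{n\geq8}w_n\leq0.0054,\qquad\sum_{n\geq8}w_ns_n\leq0.0566+0.0004+8\cdot0.0055=0.101.$$
Hence $L\leq0.048$ and $b\leq0.068$. By Lemma \ref{lemW} and \eqref{eqAChi},
$$2W\leq0.068+0.625\cdot0.048^2+16.5\,(0.03+0.068)^2<0.228.$$
Thus $W<0.114<0.125=\lambda-1$, and Proposition \ref{propCrit} gives \eqref{eqTail} at $p=0.185$. The event $\{R\geq r\}$ is increasing, so the same bound holds for all smaller $p$. In particular $\Pp(\cS)=1$ for $p\leq0.185$, which also proves Theorem \ref{thThree}.
\end{proof}

\end{document}
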